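\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ee}{\mathrm e}
\newcommand{\oP}{o_{\PP}}

\title{The densest subgraph problem in random graphs\\ with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic maximum subgraph density of the pairing multigraph
for arbitrary degree sequences, and of the associated simple graph under mild
conditions on the largest degrees. Anantharam and Salez [\emph{Ann. Appl.
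Probab.} \textbf{26} (2016) 305--327] identified the limit under an exponential
moment assumption and left heavy tails open. We give a necessary and sufficient
condition for their formula to hold, and find what replaces it otherwise. For
independent degrees with tail $cx^{-\gamma}$, the formula holds when
$\gamma>2$, the limit is random when $\gamma=2$, and the density is asymptotic
to an explicit multiple of $n^{1-\gamma/2}$ when $1<\gamma<2$. The proof
applies local weak convergence at the scale of the dense subgraph, which may be
much smaller than the graph.
\end{abstract}

\section{Introduction}

Given a multigraph $F$ and a finite set $S$ of vertices, let $e(S)$ count the
edges with both ends in $S$. The \emph{maximum subgraph density} of $F$ is
\[
\rr(F):=\sup_{S\neq\varnothing}\frac{e(S)}{|S|}.
\]
When $F$ is finite, this is the least possible maximum load if every edge must
share one unit of load between its ends. Hajek \cite{Haj} used this
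interpretation to predict the limit of $\rr$ on sparse Erd\H os--R\'enyi
graphs. Anantharam and Salez \cite{AS} confirmed the prediction and extended it
to random graphs $G_n$ with prescribed degrees. Their Theorem~3 states that if
the empirical degree distribution tends to a law $\pi$ with $\pi_0+\pi_1<1$,
and if
\begin{equation}\label{eq:exp}
\sup_n\frac1n\sum_{i=1}^n \ee^{\theta d_i}<\infty\qquad\text{for some }\theta>0,
\end{equation}
then $\rr(G_n)$ tends in probability to a constant $\rr(\pi)$, which is
computed on the Galton--Watson tree with degree law $\pi$.

Assumption \eqref{eq:exp} excludes every power law. Its role is to rule out
dense subgraphs on $o(n)$ vertices, which the local limit cannot detect. The
authors of \cite{AS} expected such subgraphs to invalidate their formula when
the tail of $\pi$ is heavy, and they asked for the behavior of $\rr(G_n)$ in
that case.

We answer this question. When the density is large, it is given by an explicit
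first moment formula. When it is bounded, it is the larger of two quantities.
The first is deterministic: it is the tree formula of \cite{AS}, evaluated at
the \emph{empirical} degree distribution instead of its limit. The second comes
from a Poisson graph that records the short paths between the few largest
vertices. The formula of \cite{AS} turns out to survive for all degree laws
with finite variance, and for some with infinite variance.

\section{The pairing model and its local limit}\label{sec:model}

\subsection*{The model}
A \emph{degree sequence} is a list $\dd=(d_1\ge\dots\ge d_n)$ of nonnegative
integers with even sum $\ell>0$. We put $d_i=0$ for $i>n$, and write $\pi_\dd$
for the empirical law of $d_1,\dots,d_n$. Give $d_i$ half-edges to vertex $i$
and match all half-edges uniformly at random. This produces a multigraph
$M[\dd]$, in which a loop counts as one edge. Deleting loops and merging
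parallel edges gives the simple graph $G[\dd]$ studied in \cite{AS}.

We consider sequences $(\dd_n)$ with $\ell\to\infty$. We write
$M_n,G_n,\pi_n$ for $M[\dd_n],G[\dd_n],\pi_{\dd_n}$, and usually omit the index
$n$ elsewhere. ``Whp'' means with probability tending to one. Densities below
$1$ only measure the size of tree components, so we set $\rr_+:=\rr\vee1$.

\subsection*{Loads and excess}
For a finite multigraph $F$ and $t\geq0$, the \emph{excess} is
\[
\Phi_t(F):=\max_S\,\{e(S)-t|S|\},
\]
where $S$ may be empty. Let $\partial\theta$ denote the balanced loads of
\cite{Haj,AS} on a finite simple graph. Then
$e(S)\le\sum_{o\in S}\partial\theta(o)$, with equality when
$S=\{\partial\theta>t\}$. Hence $\Phi_t=\sum_o(\partial\theta(o)-t)^+$.

Theorem~1 of \cite{AS} attaches a probability measure $\mathcal L_\mu$ to each
unimodular law $\mu$ with finite mean degree. The mean of $\mathcal L_\mu$ is
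half the mean degree, and the empirical load distribution of finite graphs
converges to $\mathcal L_\mu$ whenever the graphs converge locally to $\mu$.
Put $\Psi_\mu(t):=\int(x-t)^+d\mathcal L_\mu$ and
$\rr(\mu):=\sup\{t:\Psi_\mu(t)>0\}$. If $\mu$ is the unimodular Galton--Watson
tree with degree law $\pi$, we write $\mathcal L_\pi,\Psi_\pi,\rr(\pi)$.
Theorem~2 of \cite{AS} computes these through a distributional fixed-point
equation. One has $\rr(\pi)\ge1$ when $\pi_0+\pi_1<1$.

The graphs $M_n$ and $G_n$ converge locally in probability to that tree
\cite[Theorem~4.1]{vdH} under the assumption
\begin{equation}\label{eq:H}
\pi_n\to\pi\text{ weakly},\qquad \ell/n\to m:=\textstyle\sum_x x\pi_x\in(0,\infty).
\end{equation}

\subsection*{Replication}
Let $\dd^{\times N}$ be the sequence in which each entry of $\dd$ is repeated
$N$ times. We use three consequences of \cite{AS}.
\begin{itemize}
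\item[(F1)] If random multigraphs with uniformly integrable degrees converge
locally in probability to a random tree with law $\mu$, then their excess
$\Phi_t$ per vertex tends to $\Psi_\mu(t)$ in probability. The same holds for
their simplifications.
\item[(F2)] For fixed $\dd$, we have
$\rr_+(G[\dd^{\times N}])\to\rr_+(\pi_\dd)$ in probability as $N\to\infty$.
\item[(F3)] Under \eqref{eq:H}, $\rr(G_n)>t$ whp for every $t<\rr(\pi)$, and
$\liminf\rr_+(\pi_n)\ge\rr(\pi)$.
\end{itemize}
For (F1), simplification removes a negligible number of edges, and the load
distribution converges together with its mean. Fact (F2) is
\cite[Theorem~3]{AS}; it is trivial if $d_1\le1$. The first half of (F3)
follows from (F1). The second follows from the first and (F2), applied to
$\dd_n^{\times N}$ with $N=N_n$ large.

\subsection*{Shattering}
To \emph{shatter} a half-edge is to detach it from its vertex and give it a new
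vertex of degree one. Deleting leaves does not change $\rr_+$. So if we keep
the same matching, shattering can only decrease $\rr_+(M[\dd])$ and
$\rr_+(G[\dd])$. By (F2) it can only decrease $\rr_+(\pi_\dd)$. We write
$\dd^{-K}$ for the sequence obtained by shattering all half-edges of the
vertices $1,\dots,K$, and $\pi_n^{-K}$ for the empirical law of $\dd_n^{-K}$.

\section{Results}

Define
\[
w_i:=\frac{d_i}{\sqrt\ell},\qquad W_k:=\sum_{i\le k}w_i,\qquad
\nu_k:=\frac1\ell\sum_{i>k}d_i(d_i-1),
\]
\[
\sigma:=\max_{k\ge1}\frac{W_k^2}{2k},\qquad
\bs:=\max_{k\ge1}\frac1k\sum_{i<j\le k}\bigl(1-\ee^{-w_iw_j}\bigr).
\]
By diagonal extraction, every sequence $(\dd_n)$ has a subsequence along which
the inner limits in
\begin{equation}\label{eq:limits}
\rr_*:=\lim_{K\to\infty}\lim_{n\to\infty}\rr_+(\pi_n^{-K}),\qquad
\Lambda_{ij}^s:=\lim_{K\to\infty}\lim_{n\to\infty}w_iw_j\nu_K^s
\qquad(i,j\ge1,\ s\ge0)
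\end{equation}
exist in $[0,\infty]$, with the convention $0^0=1$. The outer limits are
monotone.

The \emph{hub graph} $H$ is built on the vertices $1,2,\dots$ as follows.
Independently for all $i\le j$ and $s\ge0$, join $i$ to $j$ by a Poisson number
of paths, each having $s$ new internal vertices. The mean is $\Lambda^s_{ij}$
if $i<j$ and $\Lambda_{ii}^s/2$ if $i=j$. An infinite mean gives infinitely
many paths. Let $\bar H$ be the simplification of $H$.

\begin{theorem}\label{th:all}
Let $(\dd_n)$ be any degree sequences with $\ell\to\infty$.
\begin{itemize}
\item[(a)] \emph{Large densities.} If $\sigma\to\infty$, then
$\rr(M_n)/\sigma\to1$ in probability and $\rr(\pi_n)/\sigma\to1$. If
$\bs\to\infty$, and either $\sigma=O(\bs)$ or $\ln\ell=o(\bs)$, then
$\rr(G_n)/\bs\to1$ in probability. In all cases, $(1+\rr(G_n))/(1+\bs)$ and its
inverse are tight.
\item[(b)] \emph{Bounded densities.} Suppose that $\sigma$ is bounded and that
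the limits \eqref{eq:limits} exist. Then $\rr_+(M_n)$ converges in law to
$\rr_*\vee\rr(H)$, which is almost surely finite. If moreover $d_1=O(d_2)$,
then $\rr_+(G_n)$ converges in law to $\rr_*\vee\rr(\bar H)$.
\end{itemize}
\end{theorem}

If the largest degree stays a little below $\sqrt\ell$, the answer takes a
simple form. It requires no moment bound and no convergence of the degrees.

\begin{corollary}\label{cor:equiv}
If $d_1\le\ell^{1/2-\eps}$ for some fixed $\eps>0$, then
$\rr_+(G_n)/\rr_+(\pi_n)\to1$ in probability, and likewise for $M_n$.
\end{corollary}

Our second result is the sharp form of \cite[Theorem~3]{AS}. Call an integer
$s\ge0$ \emph{relevant} for $\pi$ if $\rr(\pi)<1+1/s$, where $1/0=\infty$. If
$2\le\rr(\pi)<\infty$, only $s=0$ is relevant. If $\rr(\pi)=\infty$, no integer
is.

\begin{theorem}\label{th:iff}
Assume \eqref{eq:H} and $\pi_0+\pi_1<1$. Then $\rr(M_n)\to\rr(\pi)$ in
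probability if and only if
\begin{equation}\label{eq:iff}
\rr(\pi_n)\to\rr(\pi)\qquad\text{and}\qquad
w_1^2\nu_0^s\to0\ \text{ for every relevant }s.
\end{equation}
Condition \eqref{eq:iff} also implies $\rr(G_n)\to\rr(\pi)$ in probability, and
the converse holds if $d_1=O(d_k)$ for each fixed $k$. A sufficient condition
for \eqref{eq:iff} is
\begin{equation}\label{eq:E}
\lim_{\delta\to0}\limsup_{n\to\infty}\max_{k\le\delta n}\,kw_k^2(1+\nu_k)^s=0
\qquad\text{for every relevant }s.
\end{equation}
\end{theorem}

Condition \eqref{eq:E} holds when the squared degrees are uniformly integrable,
since then $\nu_0$ is bounded and $kw_k^2\le\sum_{i\le\delta n}w_i^2$. Thus
\eqref{eq:exp} may be replaced by a bounded moment of order $2+\eps$. In that
case $M_n$ is simple with probability bounded away from zero \cite{Jan}, so the
conclusion also holds for a uniform simple graph with the given degrees. A
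bounded second moment is not enough: adding $\lfloor\sqrt n\rfloor$ vertices of
degree $\lfloor Cn^{1/4}\rfloor$ creates a subgraph of density about
$C^2/(2m)$.

For independent degrees, the criterion involves only $\pi$ and needs no side
condition. Let $D\sim\pi$, with mean $m<\infty$ and $\pi_0+\pi_1<1$. Let
$\dd_n$ consist of $n$ independent copies of $D$, together with one extra
vertex of degree one if their sum is odd.

\begin{theorem}\label{th:iid}
For independent degrees, the following hold.
\begin{itemize}
\item[(a)] $\rr(G_n)\to\rr(\pi)$ in probability if and only if, for every
relevant $s$,
\[
u_s(x):=x^2\,\PP(D\ge x)\,\bigl(\EE[(D\wedge x)^2]\bigr)^s\longrightarrow0
\qquad(x\to\infty).
\]
\item[(b)] If $\PP(D\ge x)\sim cx^{-2}$ with $c>0$, then $2\le\rr(\pi)<\infty$
and $\rr(G_n)$ converges in law to $\rr(\pi)\vee\rr(H_0)$. Here
$T_1<T_2<\cdots$ are the points of a unit Poisson process on $(0,\infty)$, and
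given these, $H_0$ has independent edges $\{i,j\}$ with probabilities
$1-\exp\bigl(-c/(m\sqrt{T_iT_j})\bigr)$. The limit is almost surely finite and
has unbounded support.
\item[(c)] If $\PP(D\ge x)\sim cx^{-\gamma}$ with $c>0$ and $1<\gamma<2$, then
in probability
\[
\frac{\rr(G_n)}{n^{1-\gamma/2}}\longrightarrow\frac{c}{m^{\gamma/2}}\,
\max_{u>0}\frac1{2u}\int_0^u\!\!\int_0^u
\Bigl(1-\ee^{-(xy)^{-1/\gamma}}\Bigr)\,dx\,dy.
\]
\end{itemize}
\end{theorem}

The condition in (a) holds whenever $\EE[D^2]<\infty$. It also holds when
$\PP(D\ge x)\asymp x^{-2}(\ln x)^{-1}$, although the variance is then infinite.
For tails of order $x^{-2}(\ln x)^{-\beta}$ with $0<\beta<1$, it holds exactly
when $\rr(\pi)\ge1+1/\lceil\beta/(1-\beta)\rceil$.

Theorem~\ref{th:all} covers all degree sequences for the multigraph. For the
simple graph it gives only the order of magnitude in two situations, where
parallel edges at exceptionally large vertices are merged. The first is when
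$\sigma$ is bounded and $d_1/d_2\to\infty$. The second is when
$\sigma\to\infty$, $\bs=o(\sigma)$ and $\bs=O(\ln\ell)$. We do not determine
the limit for all such sequences.

\section{Proof ingredients and related work}

\subsection*{Small dense subgraphs}
The usual way to handle sets of $o(n)$ vertices is to show, by a first moment
bound, that they are all sparse. This is done in \cite{Luc}, in \cite{JL} for
the $k$-core, and in \cite[Section~11]{AS}. Delgosha and Anantharam \cite{DA}
extended the results of \cite{AS} to hypergraphs. For heavy tails, small sets
need not be sparse. We use the first moment for another purpose: it shows that
a dense subgraph on $k$ vertices branches mostly at vertices whose rank in the
degree sequence is of order $k$ (Section~\ref{sec:local}).

\subsection*{Power laws}
The closest results that we know for heavy tails concern other parameters, in
models with independent edges. Riordan \cite{Rio} located the emergence of the
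$k$-core for edge probabilities $c/\sqrt{ij}$. Janson, \L uczak and Norros
\cite{JLN} found three regimes for the clique number: it is $2$ or $3$ when
$\gamma>2$, tight with unbounded support when $\gamma=2$, and of order
$n^{1-\gamma/2}$ up to logarithms when $\gamma<2$. Theorem~\ref{th:iid} has the
same three regimes. As in \cite{JLN}, the critical case rests on the
summability of the cubes of the weights.

\subsection*{Long edges}
A path with $s$ internal vertices helps a subgraph to exceed density $t$ only
if $t<1+1/s$. Such paths cannot be localized, because their internal vertices
may have any rank. We treat them as long edges, of which about $w_iw_j\nu^s$
join $i$ to $j$. When they are too abundant, they force density $1+1/s$ by
themselves (Section~\ref{sec:paths}).

\subsection*{Changing the scale}
The vertices of rank of order $k$, joined by these long edges, form a sparse
random graph to which \cite[Theorem~1]{AS} applies. Its local limit is the same
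for $\dd$ and for $\dd^{\times N}$, and letting $N\to\infty$ connects it with
$\rr(\pi_\dd)$ (Section~\ref{sec:scales}). Talagrand's inequality for
permutations \cite{Tal}, used with certificates as in \cite{McD}, lets us treat
one scale at a time.

\section{Large densities}\label{sec:large}

We begin with two general estimates. A subgraph of $M[\dd]$ is regarded as a
set of edges, and every subgraph of $G[\dd]$ lifts to one.

\begin{lemma}\label{lem:count}
Let $(j_i)$ be nonnegative integers with $\sum_i j_i\le2E$. The expected number
of subgraphs of $M[\dd]$ in which each vertex $i$ has degree $j_i$ is at most
$\prod_i(w_i\sqrt{2E})^{j_i}/j_i!$.
\end{lemma}

\begin{proof}
We may assume that $\sum_i j_i=2e\le\ell$. The expectation equals
$\prod_i\binom{d_i}{j_i}\prod_{h=0}^{e-1}\frac{2e-1-2h}{\ell-1-2h}$, and each
fraction is at most $2e/\ell$.
\end{proof}

\begin{lemma}\label{lem:tal}
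Let $Z$ be the maximum of $e(S)$ over a fixed family of sets $S$, computed
either in $M[\dd]$ or in $G[\dd]$. For $0\le x<y$,
\[
\PP(Z\le x)\,\PP(Z\ge y)\le\exp\Bigl(-\frac{(y-x)^2}{32y}\Bigr).
\]
Consequently, $\PP(|Z-\EE Z|\ge x)\le C\exp(-\eta x^2/(\EE Z+x))$ for absolute
constants $C,\eta>0$.
\end{lemma}

\begin{proof}
List the half-edges in uniformly random order and match consecutive ones.
Theorem~5.1 of \cite{Tal} states that
$\EE\exp(d_T(\cdot,\mathcal A)^2/16)\le1/\PP(\mathcal A)$ for every set
$\mathcal A$ of permutations, where $d_T$ is the convex distance. If
$Z=z\ge y$, then $z$ edges, occupying $2z$ positions, certify this value. Any
permutation in $\mathcal A=\{Z\le x\}$ differs from ours in at least $z-x$ of
these positions. Hence $d_T^2\ge(z-x)^2/(2z)\ge(y-x)^2/(2y)$, and Markov's
inequality gives the first bound. Taking $x$ or $y$ to be a median gives
concentration around the median. Integrating shows that the median is within
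$O(1+\sqrt{\EE Z})$ of the mean.
\end{proof}

\begin{proposition}\label{pr:mean}
Let $F_n$ be either $M_n$ or $G_n$, and put $\omega:=\max_S\EE[e(S)]/|S|$.
\begin{itemize}
\item[(i)] If $\omega\to\infty$, then $\rr(F_n)\ge(1-\oP(1))\omega$.
\item[(ii)] Let $\tau\ge\omega$ tend to infinity, with $\sigma=O(\tau)$ or
$\ln\ell=o(\tau)$. Then $\rr(F_n)\le(1+\oP(1))\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:tal}. For (ii), fix $0<\eps<1/2$. The same
lemma gives $\PP(e(S)\ge(1+\eps)\tau k)\le C\ee^{-\eta\tau k}$ for $|S|\le k$,
where $\eta=\eta(\eps)>0$. If $\ln\ell=o(\tau)$, we conclude by a union bound,
as there are at most $\ell^k$ sets of $k$ vertices of positive degree.

Suppose that $\sigma=O(\tau)$, and let $q$ be a large fixed integer. By a union
bound, whp, for every $k$, all subsets of $\{1,\dots,qk\}$ of size at most $k$
span fewer than $(1+\eps)\tau k$ edges. Assume this, and let $F$ be a minimal
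subgraph of density greater than $(1+2\eps)\tau$, with $k$ vertices. By
minimality, $F$ has at most $3\tau k$ edges and minimum degree at least $\tau$.
At least $\eps\tau k$ of its half-edges lie at vertices $i>qk$.

Put $x_i:=w_i\sqrt{6\tau k}$. Since $iw_i^2\le2\sigma$, we have
$x_i\le C\tau\sqrt{k/i}$. By Lemma~\ref{lem:count}, for any $\lambda\ge1$, the
expected number of such $F$ is at most
\[
\lambda^{-\eps\tau k}\;2^{qk}\exp\Bigl(\sum_{i\le k}x_i\Bigr)
\prod_{i>qk}\Bigl(1+\sum_{j\ge\tau}\frac{(\lambda x_i)^j}{j!}\Bigr).
\]
Here $2^{qk}$ bounds the number of choices for the at most $k$ vertices of $F$
in $\{1,\dots,qk\}$. The exponential is at most $\ee^{2C\tau k}$. Choose
$\lambda$ with $\lambda^\eps=\ee^{2C+1}$. Since $j!\ge(\tau/\ee)^j$ for
$j\geq\tau$, the inner sum is at most $2(\ee\lambda C)^3(k/i)^{3/2}$ once $q$
is large. So for large $q$ the product is at most $\ee^k$. The resulting bound
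is $(2^q\ee^{1-\tau})^k$, whose sum over $k\ge1$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(a)]
In $M_n$, a set carrying $h$ half-edges spans on average
$h(h-1)/(2\ell-2)=h^2/(2\ell)+O(1)$ edges. So $\omega=\sigma+O(1)$, and
Proposition~\ref{pr:mean} gives the claim on $M_n$. Applying part (ii) with an
arbitrary $\tau\gg1+\sigma$ also shows that, for all degree sequences,
\begin{equation}\label{eq:tight}
\rr(M_n)/(1+\sigma)\ \text{ is tight.}
\end{equation}

For $G_n$, let $i\ne j$ have degrees at most $\delta\ell$, with $\delta$ small.
Matching the half-edges of $i$ one at a time shows that $j$ is missed with
probability at least $(1-d_j/(\ell-2d_i))^{d_i}$. Conversely, with probability
at least $1-\sqrt\delta$, at most $\sqrt\delta d_i$ half-edges of $i$ lie in
loops. Given this, $j$ is missed with probability at most
$\exp(-(1-\sqrt\delta)w_iw_j)$. Hence
\[
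\PP(i\sim j)=(1+O(\sqrt\delta))(1-\ee^{-w_iw_j}).
\]
At most $1/\delta$ vertices have larger degree, and they change $\omega$ and
$\bs$ by at most $1/\delta$. So $\omega\sim\bs$ when $\bs\to\infty$, and
Proposition~\ref{pr:mean} gives the asymptotics of $\rr(G_n)$.

Its part (i) also gives the tightness of $(1+\bs)/(1+\rr(G_n))$. For the
inverse ratio, let $K$ be the number of $i$ with $w_i\ge1$, so that
$K=O(1+\bs)$. Since $1-\ee^{-x}\ge x/2$ on $[0,1]$, we have
$\sigma(\dd^{-K})=O(1+\bs)$. Now use
$\rr(G_n)\le K+\rr(M[\dd^{-K}])$ and \eqref{eq:tight}.

Finally, $\sigma(\dd^{\times N})=\sigma(\dd)$. Indeed, if $W$ is interpolated
linearly, then $W_x^2/x$ is convex between consecutive integers. Also
$\bs(\dd^{\times N})\to\sigma(\dd)$ as $N\to\infty$. Applying the result on
$G_n$ to $\dd_n^{\times N}$ with $N=N_n$ large, and using (F2), gives
$\rr(\pi_n)/\sigma\to1$.
\end{proof}

\section{Paths between large vertices}\label{sec:paths}

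For integers $s\geq0$, define
\[
V_k:=1+\sum_{i>k}w_i^2,\qquad R_s(b):=\max_{1\le k\le b}kw_k^2V_k^s,\qquad
R_s:=R_s(\infty).
\]
The following bounds are immediate:
\begin{equation}\label{eq:elem}
1+\nu_k\le V_k\le2+\nu_k,\qquad V_k\le1+d_k,\qquad
W_bV_b^{s/2}\le2\sqrt{bR_s(b)},\qquad R_0\le2\sigma\le4R_0 .
\end{equation}
If $R_0\le A$, then $V_k-V_i\le A\ln(i/k)$ for $1\le k\le i$. In particular
$V_0=O(\ln\ell)$. Replication preserves $V_k$, $\nu_k$ and $kw_k^2$ when the
rank $k$ is replaced by $Nk$. Since $V_{k-1}\le(1+R_0)V_k$, it follows that
\begin{equation}\label{eq:rep}
R_s(\dd)\le A\quad\Longrightarrow\quad
R_s(\dd^{\times N})\le(1+A)^sA\ \text{ for all }N.
\end{equation}

\begin{proposition}\label{pr:paths}
Let $\sigma$ be bounded and $s\ge1$. Suppose that $kw_k^2V_k^s\to\infty$ for
some $k=k_n\geq1$. Then $\rr(M_n)\ge1+1/s-\oP(1)$ and
$\liminf\rr(\pi_n)\ge1+1/s$. If $k\ge2$, then also
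$\rr(G_n)\ge1+1/s-\oP(1)$.
\end{proposition}

\begin{proof}
It suffices to prove the last claim. The claim on $\pi_n$ then follows from
(F2), applied with $N_n\ge2$ large. The claim on $M_n$ for $k=1$ follows by
cutting vertex $1$ into two vertices of nearly equal degree, which cannot
increase $\rr(M_n)$, and taking $k=2$.

Write $d=d_k$ and $V=V_k$. As $kd^2\le2\sigma\ell$, we have $V\to\infty$, and
hence $d\to\infty$. Split $\{1,\dots,k\}$ into two sets $U,U'$, each carrying
at least $kd/3$ half-edges. Split the other vertices into classes
$C_1,\dots,C_s$ according to their rank modulo $s$. For large $n$, each class
satisfies $\sum_{v\in C_j}d_v^2\ge\ell V/(2s)$. Below, $\eta$ denotes positive
constants.

We reveal the matching in $s+1$ rounds. In each round we reveal the partners of
a set $B$ of at most $\ell/d$ free half-edges. Let $f_v$ be the number of free
half-edges at $v$ before the round. Whp at least half of $B$ is matched outside
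$B$. Given their number, these partners form a uniform subset of the other free
half-edges. So a vertex $v>k$ carrying no element of $B$ is hit with
conditional probability at least
$1-\ee^{-f_v|B|/(2\ell)}\ge f_v|B|/(3\ell)$, and the hits are pairwise
negatively correlated. By Chebyshev's inequality, for weights $0\le g_v\le g$
supported on such vertices,
\begin{equation}\label{eq:hit}
\sum_{v\text{ hit}}g_v\ge\frac{|B|}{6\ell}\sum_vg_vf_v\quad\text{whp},
\end{equation}
provided that the right side divided by $g$ tends to infinity.

Start with a set $B_0$ of half-edges of $U$ such that
$\eta kd\le|B_0|\le\ell/d$. In round $j\le s$, reveal the partners of
$B_{j-1}$, and let $L_j$ be the set of vertices of $C_j$ that are hit. Only
$O(\ell/d)$ half-edges were used earlier, so
$\sum_{C_j}f_v^2\ge\sum_{C_j}d_v^2-O(\ell)\ge\ell V/(3s)$. Apply
\eqref{eq:hit} with $g_v=f_v$ on $C_j$ and $g=d$. It shows that after the
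round, $L_j$ whp carries at least
\[
V|B_{j-1}|/(18s)-|B_{j-1}|\ge\eta V|B_{j-1}|
\]
free half-edges. Let $B_j$ consist of these, cut down to $\lfloor\ell/d\rfloor$
elements if necessary. By induction, $L_s$ carries at least
$\eta\min(kdV^s,V\ell/d)$ free half-edges after round $s$.

Each half-edge of $U'$ has been used with probability $O(1/d)$. So whp we may
run the last round with between $\eta kd$ and $\ell/d$ free half-edges of $U'$.
By \eqref{eq:hit} with $g_v=1$ on $L_s$, the number of vertices of $L_s$ that
are hit is whp at least
\[
\eta\,k\min(kw_k^2V^s,V)\gg k .
\]
Each of them lies on a path from $U$ to $U'$ with one internal vertex in each
class. Add these paths to $\{1,\dots,k\}$ one at a time. A path that brings
$j\ge1$ new vertices brings at least $j+1\ge(1+1/s)j$ new edges of $G_n$. The
union has $k+z$ vertices and at least $(1+1/s)z$ edges, with $z\gg k$.
\end{proof}

\section{Localization}\label{sec:local}

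In this section and the next, $t>1$ is fixed and
\[
r=r(t):=\max\{s\ge0:\ s(t-1)<1\}.
\]
A \emph{thread} of a multigraph is a path whose internal vertices have degree
$2$ and whose ends, which may coincide, have degree at least $3$. The
multigraph is \emph{reduced} if it is a union of threads, each with at most $r$
internal vertices.

\begin{lemma}\label{lem:red}
For $u\ge t$, every finite multigraph has a reduced subgraph, possibly empty,
that attains its excess $\Phi_u$.
\end{lemma}

\begin{proof}
Take a minimal maximizer $S$ of $e(S)-u|S|$. It has no vertex of degree at most
one and no component that is a cycle, since removing these would increase the
value. Removing the $s\ge1$ internal vertices of a thread changes the value by
$us-(s+1)$. This must be negative, so $s\le r$.
\end{proof}

Given integers $0\le a<b\le c$, define two sets of vertices,
\[
I:=\{a+1,\dots,b\},\qquad J:=\{c+1,c+2,\dots\}.
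\]
A half-edge of a reduced subgraph $F$ is \emph{good} if its vertex lies in $I$,
or lies in $J$ and has degree $2$ in $F$. Otherwise it is \emph{bad}.

\begin{proposition}\label{pr:local}
For all $A,B\geq1$ there is $C=C(A,B,r)$ with the following property. Let
$R_r\le A$ and $\lambda\ge1$, and let $k\ge1$ and $q\ge\lambda^{15}$ be
integers. Suppose that
\begin{equation}\label{eq:gap}
a\le k/q,\qquad qk\le b\le c,\qquad V_b-V_c\le\lambda^{-2}V_k .
\end{equation}
Then for every $x>0$, the probability that $M[\dd]$ has a reduced subgraph with
at most $Bk$ edges and at least $x$ bad half-edges is at most
$\ee^{Ck}\lambda^{-x}$.
\end{proposition}

\begin{proof}
Write $V=V_k$. Let $F$ be reduced, with $n_2$ vertices of degree $2$, and with
$h$ half-edges at its other vertices. It has $h/2$ threads, so
$V^{rh/2-n_2}\ge1$. Give $F$ the weight
$V^{rh/2-n_2}\lambda^{\#\{\text{bad half-edges}\}}$. Put
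\[
x_i:=w_i\sqrt{2Bk},\qquad z_i:=x_iV^{r/2}.
\]
By Lemma~\ref{lem:count}, the expected total weight of the reduced subgraphs
with at most $Bk$ edges is at most $\prod_iQ_i$, where
\[
Q_i:=1+\frac{(\lambda_i'x_i)^2}{2V}+\sum_{j\ge3}\frac{(\lambda_iz_i)^j}{j!}.
\]
Here $\lambda_i=1$ for $i\in I$ and $\lambda'_i=1$ for $i\in I\cup J$; all the
other $\lambda_i,\lambda_i'$ equal $\lambda$. It suffices to show that
$\sum_i\ln Q_i=O(k)$, with a constant depending only on $A,B,r$.

For $i\le k$ we have $V\le V_i$, so $z_i=O(\sqrt{k/i})$. Moreover
$\ln Q_i\le\lambda_iz_i$. These terms contribute
$O(k+\lambda\sqrt{ka})=O(k)$.

For $i>k$ we have $V\le V_i(1+A\ln(i/k))$, so $z_i=O((k/i)^{2/5})$. The
inequality $\ln(1+\sum_{j\ge3}z^j/j!)\le z^3$, valid for $z\geq0$, gives
\[
\ln Q_i\le\frac{(\lambda'_ix_i)^2}{2V}+(\lambda_iz_i)^3 .
\]
The first terms sum to at most $Bk(1+\lambda^2(V_b-V_c)/V)\le2Bk$. The second
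terms sum to $O(k+\lambda^3q^{-1/5}k)=O(k)$.
\end{proof}

The last condition in \eqref{eq:gap} can be met with $c$ much larger than $b$.

\begin{lemma}\label{lem:gap}
Let $k=k_n\geq1$. Along a subsequence, for all integers $L=L_n$ tending to
infinity slowly enough,
$\lim_{q\to\infty}\lim_{n\to\infty}(V_{qk}-V_{Lk})/V_k=0$.
\end{lemma}

\begin{proof}
Extract so that $V_{qk}/V_k$ has a limit $v(q)$ for every $q$. The function $v$
is nonincreasing, and $V_{Lk}/V_k\to v(\infty)$ if $L$ grows slowly enough.
\end{proof}

An \emph{$s$-link}, for $0\le s\le r$, is a path of $s+1$ edges in $M[\dd]$
whose ends lie in $I$ and whose $s$ internal vertices are distinct elements of
$J$. The two ends may coincide. A thread with no bad half-edge is a
concatenation of links. Therefore
\begin{equation}\label{eq:cover}
\text{a reduced subgraph with $x$ bad half-edges has at most $(r+1)x$ edges
outside links.}
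\end{equation}
Let $X_s$ be the number of $s$-links, and let $Y$ be the number of ordered
pairs of distinct links that share an internal vertex. Put
$W_I:=\sum_{i\in I}w_i$ and $\xi_s:=W_I^2\nu_c^s/2$.

\begin{lemma}\label{lem:links}
We always have $\EE X_s\le C_r\,bR_r(b)$, where $C_r$ depends only on $r$. Now
let $\ell\to\infty$, $R_r\le A$ and $b/c\to0$. Then $\EE Y=o(b)$, and:
\begin{itemize}
\item[(i)] If $b\to\infty$, then $X_s=\xi_s+\oP(b)$.
\item[(ii)] Suppose that $a=0$, that $b$ is fixed, and that
$w_iw_j\nu_c^s\to\Lambda_{ij}^s$ for $i,j\le b$ and $s\le r$. Then the numbers
of $s$-links between $i$ and $j$ converge jointly to the independent Poisson
variables in the definition of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h=W_I\sqrt\ell$ be the number of half-edges of $I$. If $\ell\ge2s+2$, then
\begin{equation}\label{eq:EX}
\EE X_s=\frac{\binom h2}{(\ell-1)(\ell-3)\cdots(\ell-2s-1)}
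\sum_{\substack{v_1,\dots,v_s\in J\\\text{distinct}}}\ \prod_{j=1}^sd_{v_j}(d_{v_j}-1),
\end{equation}
and otherwise $X_s=0$. With \eqref{eq:elem}, this gives the first claim. Under
the further assumptions, we have
\begin{equation}\label{eq:ends}
W_IV_c^{r/2}\le2\sqrt{Ab},\qquad w_cV_c^{r/2}\le\sqrt{A/c},\qquad V_c=O(\ln\ell).
\end{equation}
Dropping the distinctness constraint in \eqref{eq:EX} costs
$O(W_I^2w_c^2V_c^r)=o(b)$. Replacing $\binom h2$ by $h^2/2$ costs
$O(W_IV_c^r/\sqrt\ell)=o(b)$. So $\EE X_s=\xi_s+o(b)$.

Next, consider a union $P$ of a bounded number of links. Let $P'$ be another
link, which shares an internal vertex with one of them and is not contained in
$P$. The edges of $P'$ outside $P$ form one or more segments whose internal
vertices avoid $P$. Each segment has one end at a vertex of $P$ in $J$. Its
other end is either another such vertex or a vertex of $I$. Summing over the
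choices of a segment multiplies the expected count by
$O(w_c^2V_c^r+w_cW_IV_c^r)$. By \eqref{eq:ends}, this factor is
$O(\sqrt{b/c})=o(1)$. In particular $\EE Y=o(b)$.

Distinct links with no common internal vertex have no common edge. The expected
number of such ordered pairs of $s$-links is at most
$(1+O(1/\ell))(\EE X_s)^2$. Hence
$\operatorname{Var}X_s\le o(b^2)+\EE X_s+\EE Y$, which proves (i).

For (ii), we compute joint factorial moments. By the segment estimate, tuples
in which two links share an internal vertex contribute $o(1)$. The other tuples
are counted as in \eqref{eq:EX}. Requiring distinct internal vertices costs
$O(w_c^2V_c^r)=o(1)$, and requiring distinct half-edges in $I$ costs
$(\ln\ell)^{O(1)}/\sqrt\ell$. So the factorial moments converge to the products
of the limiting means.
\end{proof}

\section{Dense scales}\label{sec:scales}

Let $Z_k$ be the largest number of edges of $M[\dd]$ spanned by at most $k$
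vertices. Given $\eps>0$, call $k\geq1$ an \emph{$\eps$-dense scale} of $\dd$ if
\[
\PP\bigl(Z_k\ge(t+\eps)k\bigr)\ge1/2 .
\]
On this event, keep $\lceil(t+\eps)k\rceil$ of the edges and apply
Lemma~\ref{lem:red}. This gives a reduced subgraph with at most $Bk$ edges and
excess $\Phi_t\geq\eps k$, where $B=t+\eps+1$.

Given $A$, take $C$ from Proposition~\ref{pr:local}, and fix $\lambda$ such
that $\ee^C\lambda^{-\eps/(4r+4)}\le\ee^{-2}$. Together with \eqref{eq:cover},
that proposition gives the following statement.
\begin{itemize}
\item[($\ast$)] Suppose that $R_r\le A$, that $k$ is an $\eps$-dense scale, and
that \eqref{eq:gap} holds with $q\ge\lambda^{15}$. Then with probability at
least $1/3$, the union of all links has excess $\Phi_t\ge3\eps k/4$.
\end{itemize}

\begin{lemma}\label{lem:weight}
Given $A$ and $\eps$, there are $q\ge1$ and $\eta>0$ such that, if $R_r\le A$,
every $\eps$-dense scale $k$ satisfies $R_r(qk)\ge\eta$.
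\end{lemma}

\begin{proof}
Use ($\ast$) with $q=\lceil\lambda^{15}\rceil$, $a=0$ and $b=c=qk$. It gives
$(r+1)\sum_s\EE X_s\ge\eps k/4$. Compare this with the first claim of
Lemma~\ref{lem:links}.
\end{proof}

The next proposition is the main step. It carries a dense subgraph from one
replication of $\dd$ to any other.

\begin{proposition}\label{pr:transfer}
Let $R_r$ be bounded and $k=k_n\to\infty$. Let $N_1,N_2\ge1$ be arbitrary
integers depending on $n$. Suppose that $N_1k$ is an $\eps$-dense scale of
$\dd^{\times N_1}$. Then for every fixed $K\ge0$, whp $G[\dd^{\times N_2}]$ has
a subgraph of density greater than $t$ that avoids its first $N_2K$ vertices.
\end{proposition}

\begin{proof}
We may pass to subsequences. By \eqref{eq:rep}, some $A$ bounds $R_r$ for all
replications of $\dd_n$. Take $\lambda$ as in ($\ast$) and $L$ as in
Lemma~\ref{lem:gap}. Fix $q\ge2\vee\lambda^{15}$ so large that \eqref{eq:gap}
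holds for large $n$ with
\[
a=\lfloor k/q\rfloor,\qquad b=qk,\qquad c=Lk .
\]
The symbols $I$, $\xi_s$ and $h=W_I\sqrt\ell$ will refer to $\dd$ with these
cuts. For $\dd^{\times N}$ we use the scale $Nk$ and the cuts $Na,Nb,Nc$. These
still satisfy \eqref{eq:gap}, and $\xi_s$ becomes $N\xi_s$. Call a link
\emph{isolated} if it shares no internal vertex with another link. Let
$\Gamma_N\subseteq M[\dd^{\times N}]$ consist of the $N$ copies of $I$ and the
isolated links.

We claim that, along a subsequence, there is a constant $\varphi$ such that for
\emph{every} choice of $N=N_n$,
\begin{equation}\label{eq:phi}
\Phi_t(\Gamma_N)/(Nk)\to\varphi\quad\text{in probability},
\end{equation}
and that the same holds for the simplification of $\Gamma_N$. This implies the
proposition. Indeed, only $\oP(Nk)$ edges lie on links that are not isolated,
by Lemma~\ref{lem:links}. So ($\ast$) with $N=N_1$ gives $\varphi\ge3\eps/4$.
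Then \eqref{eq:phi} with $N=N_2$ gives the required subgraph, since $a\ge K$
for large $n$.

To prove the claim, note that $\xi_s=O(k)$ by \eqref{eq:ends}. Extract so that
$\xi_s/k\to\beta_s$ for each $s$, and put $\beta=\sum_s\beta_s$. By
Lemma~\ref{lem:links}, the number of isolated $s$-links is $(\beta_s+\oP(1))Nk$.
If $\beta=0$, the claim holds with $\varphi=0$. So assume that $\beta>0$.

The law of the matching is invariant under permutations of the $Nh$ half-edges
at the copies of $I$. Hence, given the number of isolated links of each length,
their ends form a uniform subset of these half-edges. This subset is matched
uniformly, and the lengths are assigned to the pairs in uniformly random order.

Put $p:=1\wedge(2\sum_s\xi_s/h)$. Isolated links have disjoint ends, so the
case $N=1$ shows that $2\sum_s\xi_s\le h+o(k)$. Thus $ph=(2\beta+o(1))k$. The
set of ends can therefore be coupled with the set obtained by keeping each
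half-edge independently with probability $p$, so that the two sets differ in
$\oP(Nk)$ elements. For $i\in I$ we have $i\ge k/q$, and so
\[
pd_i\le w_iW_I\sum_{s\le r}\nu_c^s\le(r+1)\sqrt{A/i}\cdot2\sqrt{Ab}\le2(r+1)Aq .
\]
The mixtures $|I|^{-1}\sum_{i\in I}\mathrm{Bin}(d_i,p)$ thus have bounded
second moments, and they do not depend on $N$. Extract so that they converge to
a law $\pi'$, whose mean is $2\beta/(q-1/q)$. By the law of large numbers, the
empirical law of the degrees in $\Gamma_N$ of the copies of $I$ converges in
probability to $\pi'$, together with its mean.

Given these degrees, $\Gamma_N$ is a pairing model whose edges have been
subdivided in uniformly random order. Consider the unimodular Galton--Watson
tree with degree law $\pi'$, in which each edge independently receives $s$
subdividing vertices with probability $\beta_s/\beta$. Then $\Gamma_N$
converges locally in probability to the unimodular rooting of this tree. Its
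degrees are uniformly integrable, and it has
$(q-1/q+\sum_ss\beta_s+\oP(1))Nk$ vertices. None of these limits depends on
$N$, so (F1) gives \eqref{eq:phi}.
\end{proof}

We draw three consequences. The first two compare dense scales with the tree,
and the third describes the density when there are no large dense scales.

\begin{proposition}\label{pr:bounded}
Let $R_r$ be bounded, and suppose that $\limsup\rr(\pi_n^{-K})<t$ for some
$K\ge0$. Then for each $\eps>0$, the $\eps$-dense scales of $\dd_n$ are bounded
uniformly in $n$.
\end{proposition}

\begin{proof}
Otherwise, apply Proposition~\ref{pr:transfer} along a subsequence, with
$N_1=1$ and $N_2$ large. The subgraph it provides lies in
$G[(\dd^{-K})^{\times N_2}]$, which contradicts (F2).
\end{proof}

\begin{proposition}\label{pr:lower}
Let $\sigma$ be bounded and $w_1^2V_0^r\to0$. If $\liminf\rr(\pi_n)>t$, then
$\rr(G_n)>t$ whp.
\end{proposition}

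\begin{proof}
We may assume that $R_r$ either tends to infinity or is bounded. In the first
case $r\ge1$, and the maximum defining $R_r$ is attained at some $k\ge2$. Since
$1+1/r>t$, Proposition~\ref{pr:paths} applies.

In the second case, fix $\eps>0$ with $\rr(\pi_n)>t+2\eps$ for large $n$. Fix
such an $n$, and choose $u\in(t+2\eps,\rr(\pi_n))$ that is not an atom of
$\mathcal L_{\pi_n}$. As $N\to\infty$, the set $\{\partial\theta>u\}$ in
$G[\dd_n^{\times N}]$ has $(\kappa_0+\oP(1))N$ vertices for some $\kappa_0>0$,
and its density is at least $u$. Take $\kappa=\kappa_n$ slightly larger than
$\kappa_0$. Then $\lceil\kappa N\rceil$ is a $2\eps$-dense scale of
$\dd_n^{\times N}$ for all large $N$.

By Lemma~\ref{lem:weight} and \eqref{eq:rep}, there are $q,\eta$ independent of
$n$ and $N$ such that
\[
q\lceil\kappa N\rceil\,\frac{w_1^2}{N}\,V_0^r\ge\eta .
\]
Letting $N\to\infty$ gives $\kappa_n\ge\eta/(qw_1^2V_0^r)$, so
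$\kappa_n\to\infty$. Put $k=\lceil\kappa_n\rceil$. For large $n$ and large
$N_1$, the integer $N_1k$ is an $\eps$-dense scale of $\dd_n^{\times N_1}$.
Apply Proposition~\ref{pr:transfer} with $N_2=1$.
\end{proof}

\begin{proposition}\label{pr:hubs}
Suppose that $R_r$ is bounded, that the limits $\Lambda_{ij}^s$ exist, and that
the $\eps$-dense scales of $\dd_n$ are bounded uniformly in $n$. Then for every
$u>t+\eps$,
\[
\PP(\rr(M_n)>u)\to\PP(\rr(H)>u),\qquad \PP(\rr(G_n)>u)\to\PP(\rr(\bar H)>u).
\]
\end{proposition}

\begin{proof}
We may pass to subsequences. Apply Lemma~\ref{lem:gap} with $k=1$, and let
$c=L$ grow so slowly that $w_iw_j\nu_c^s\to\Lambda_{ij}^s$ for all $i,j,s$.
These limits are finite for $s\le r$.

Let $H_q\subseteq H$ consist of the vertices $1,\dots,q$ and the paths with
$s\le r$ that join them. By Lemma~\ref{lem:red}, the events $\{\rr(H_q)>u\}$
increase to $\{\rr(H)>u\}$, and similarly for the simplifications. Take $a=0$
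and $b=q$. By Lemma~\ref{lem:links}, we can couple $M_n$ and $H$ so that whp
the union of $I$ and the links is isomorphic to $H_q$. Letting $q\to\infty$
gives the lower bounds on both probabilities.

For the upper bounds, let $k_0$ exceed every $\eps$-dense scale. By
Lemma~\ref{lem:tal}, $\PP(Z_k\ge uk)\le2\ee^{-\eta k}$ for $k\ge k_0$, where
$\eta>0$ depends only on $t,\eps,u$. Given $\delta>0$, increase $k_0$ so that
the sum of these bounds is at most $\delta$. Outside an event of probability
$\delta$, if $\rr(M_n)>u$, then $M_n$ has a reduced subgraph of density greater
than $u$ with at most $B:=uk_0+1$ edges. If $\rr(G_n)>u$, this subgraph can be
taken simple.

Apply Proposition~\ref{pr:local} with $k=x=1$. Choose $\lambda\geq1$ with
$\ee^C/\lambda\le\delta$, and then $q\geq\lambda^{15}$ so large that
\eqref{eq:gap} holds for large $n$. Outside a further event of probability
$\delta$, our subgraph has no bad half-edge, so it lies in the union of the
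links. Hence
\[
\limsup\PP(\rr(M_n)>u)\le\PP(\rr(H_q)>u)+2\delta,
\]
and likewise for $G_n$ and the simplification of $H_q$.
\end{proof}

\section{Proof of Theorem \ref{th:all}}

Part (a) was proved in Section~\ref{sec:large}.

\begin{proof}[Proof of Theorem~\ref{th:all}(b)]
Let $(F_n,F)$ be $(M_n,H)$, or $(G_n,\bar H)$ if $d_1=O(d_2)$. We may assume
that each $R_s$ is either bounded or tends to infinity. Let $t_0$ be the
largest value of $1+1/s$ over those $s$ for which $R_s\to\infty$, and let
$t_0=1$ if there are none. Recall that $R_0$ is bounded. We first show that
\begin{equation}\label{eq:t0}
\rr_+(F_n)\ge t_0-\oP(1)\qquad\text{and}\qquad\rr_*\vee\rr(F)\ge t_0\ \text{ a.s.}
\end{equation}
Suppose that $t_0=1+1/s$, and let $k$ attain the maximum in $R_s$. We may
assume that $k$ is constant or tends to infinity.

If $k\to\infty$, then Proposition~\ref{pr:paths} applies to $\dd_n$, and also
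to $\dd_n^{-K}$ for each fixed $K$. This gives the first bound, together with
$\rr_*\ge t_0$.

If $k$ is constant, then $w_1^2\nu_K^s\to\infty$ for every $K$. So
$\Lambda_{11}^s=\infty$, and $\rr(H)\ge1+1/s$. If $d_1=O(d_2)$, then also
$\Lambda_{12}^s=\infty$, and $\rr(\bar H)\ge1+1/s$. The first bound follows
from Proposition~\ref{pr:paths}, applied with $k=2$ in the case of $G_n$. This
proves \eqref{eq:t0}.

For every $t>t_0$, the quantity $R_{r(t)}$ is bounded. Let $u>t_0\vee\rr_*$,
and choose $t,\eps$ with $t_0\vee\rr_*<t<t+\eps<u$.
Propositions~\ref{pr:bounded} and~\ref{pr:hubs} give
\[
\PP(\rr(F_n)>u)\to\PP(\rr(F)>u).
\]
Next let $t_0<t<\rr_*$. Choose $K=K_n\to\infty$ so slowly that
$\liminf\rr(\pi_n^{-K})>t$. Shattering does not increase $\sigma$. Since
$R_{r(t)}$ is bounded, the value of $w_1^2V_0^{r(t)}$ for the sequence
$\dd_n^{-K}$ is $O(1/K+1/\ell)$. By Proposition~\ref{pr:lower},
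$\rr(G[\dd_n^{-K}])>t$ whp. Hence $\rr(F_n)>t$ whp.

Together with \eqref{eq:t0}, this shows that the distribution function of
$\rr_+(F_n)$ converges to that of $\rr_*\vee\rr(F)$ at all points except
possibly two. The limit is finite by \eqref{eq:tight}.
\end{proof}

We record the case in which the hub graph plays no role.

\begin{lemma}\label{lem:upper}
Let $\sigma$ be bounded and $t>1$, and suppose that $w_1^2V_0^{r(t)}\to0$. If
$\limsup\rr(\pi_n)<t$, then $\rr(M_n)\le t+\oP(1)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:paths}, $R_{r(t)}$ is bounded. Along any subsequence for
which the limits exist, $\Lambda_{ij}^s=0$ for $s\le r(t)$, so $\rr(H)\le t$ by
Lemma~\ref{lem:red}. Apply Propositions~\ref{pr:bounded} and~\ref{pr:hubs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
We may assume that $\sigma$ tends to infinity or is bounded. In the first case
$\bs\sim\sigma$, because $w_1\to0$, and Theorem~\ref{th:all}(a) applies. In the
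second case $V_0=O(\ln\ell)$, so $w_1^2V_0^s\to0$ for all $s$. Extract so that
$\rr_+(\pi_n)$ has a limit. This limit is finite by Proposition~\ref{pr:lower}
and \eqref{eq:tight}. Proposition~\ref{pr:lower} and Lemma~\ref{lem:upper} show
that $\rr_+(G_n)$ and $\rr_+(M_n)$ have the same limit.
\end{proof}

\section{Proof of Theorem \ref{th:iff}}

If $\rr(\pi)=\infty$, all the assertions follow from (F3). So assume that
$1\le\rr(\pi)<\infty$. By (F3), only upper bounds on $\rr(M_n)$ and
$\rr(\pi_n)$ are at issue. Note that $r(t)$ is relevant for every $t>\rr(\pi)$,
and that the relevant integers form an initial segment.

\subsection*{Sufficiency}
Assume \eqref{eq:iff}. Then $\sigma$ is bounded by Theorem~\ref{th:all}(a), and
Lemma~\ref{lem:upper} applies to every $t>\rr(\pi)$. Hence both $\rr(M_n)$ and
$\rr(G_n)$ tend to $\rr(\pi)$.

\subsection*{Necessity}
Suppose that $\rr(M_n)\to\rr(\pi)$. Then $\sigma$ is bounded, again by
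Theorem~\ref{th:all}(a). Suppose instead that $\rr(G_n)\to\rr(\pi)$ and that
$d_1=O(d_k)$ for all $k$. Then $\bs$ is bounded. This forces $w_1$ to be
bounded, so $\sigma=O(1+\bs)$ is bounded too.

Assume that $w_1^2\nu_0^s\not\to0$ for some relevant $s$, and take the least
such $s$. Pass to a subsequence along which this quantity stays away from zero
and the limits \eqref{eq:limits} exist. If $s\ge1$, then $w_1\to0$ and
$\nu_0\to\infty$, so $\nu_K/\nu_0\to1$ for each $K$. In all cases
$\Lambda_{11}^s>0$.

For every $j$, with positive probability, $H$ therefore contains $j$ cycles
through vertex $1$ with $s$ other vertices each. Their union has density
$j(s+1)/(1+js)$, which exceeds $\rr(\pi)$ for large $j$. If $d_1=O(d_k)$ for
all $k$, then all the $\Lambda_{ij}^s$ are positive. In that case $\bar H$
contains, with positive probability, the complete graph on $K$ vertices with
each edge subdivided $s$ times. The density of this graph tends to $1+1/s$ as
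$K\to\infty$. Either conclusion contradicts Theorem~\ref{th:all}(b).

So the second half of \eqref{eq:iff} holds. If $\limsup\rr(\pi_n)>t>\rr(\pi)$,
then Proposition~\ref{pr:lower} gives $\rr(M_n)\ge\rr(G_n)>t$ whp along a
subsequence. This is a contradiction, so the first half holds as well.

\subsection*{The explicit condition}
Assume \eqref{eq:E}. Fix $t>\rr(\pi)$ and $\eps>0$, and let $r=r(t)$. Taking
$k=1$ in \eqref{eq:E} gives $w_1^2V_0^r\to0$. For $k>\delta n$ we have
$d_k=O(1/\delta)$ and $kw_k^2V_k^r\le d_k(1+d_k)^r$. Hence $R_r$ is bounded.

Suppose that there are $\eps$-dense scales $k_n\to\infty$ along a subsequence.
Lemma~\ref{lem:weight} and \eqref{eq:E} force $k_n\ge\delta n$ for some
$\delta>0$. Then $\Phi_t(M_n)\ge\eps\delta n$ with probability at least $1/2$.
This contradicts (F1), because $\Psi_\pi(t)=0$. So the dense scales are
bounded. Since $\Lambda^s_{ij}=0$ for $s\le r$, Proposition~\ref{pr:hubs} gives
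$\rr(M_n)\le t+\eps+\oP(1)$. Thus $\rr(M_n)\to\rr(\pi)$, and \eqref{eq:iff}
follows by necessity. \qed

\section{Proof of Theorem \ref{th:iid}}

We need one comparison between degree laws.

\begin{lemma}\label{lem:comp}
Let $\pi$ have mean $m\in(0,\infty)$, and let $\dd$ be a degree sequence with
sum $\ell$. Suppose that for some $\alpha\ge1$ and all $x\ge2$,
\[
\#\{i:d_i\ge x\}\le\alpha\,\frac\ell m\,\pi([x,\infty)).
\]
Then $\rr(\pi_\dd)\le\alpha\rr_+(\pi)$.
\end{lemma}

\begin{proof}
Let $p<1/\alpha$ and $1<t<p\rr(\pi_\dd)$. It suffices to show that
$\Psi_\pi(t)>0$. Retain each vertex of $M[\dd^{\times N}]$ independently with
probability $p$, and call the induced multigraph $M'$. Restricting a maximizer
of $\Phi_{t/p}$ to the retained vertices gives
\[
\EE\Phi_t(M')\ge p\,\EE\Phi_{t/p}(M[\dd^{\times N}]).
\]
By (F1), the right side is at least $\eta N$ for some $\eta>0$ and all large
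$N$.

Let $\dd'$ have $\lfloor\pi_xN\ell/m\rfloor$ vertices of degree $x$ for each
$x$, together with enough leaves to bring its sum to $N\ell$. These sequences
satisfy \eqref{eq:H} as $N\to\infty$. Whp, for every $x\ge2$, the sequence
$\dd'$ has at least as many vertices of degree at least $x$ as were retained.
We can then embed the half-edges of each retained vertex of degree at least $2$
into a separate vertex of $\dd'$, and use the same matching for both graphs.
Leaves do not affect $\Phi_t$, so $\Phi_t(M[\dd'])\ge\Phi_t(M')$ whp. Both
sides are at most $N\ell$, so (F1) gives $\Psi_\pi(t)>0$.
\end{proof}

Let $T_1<T_2<\cdots$ be the points of a unit Poisson process. The ratios
$T_i/T_{n+1}$ are uniform order statistics. So we may realize the ordered
degrees as
\[
d_i=\max\{x\in\mathbb N:\ \PP(D\ge x)\ge T_i/T_{n+1}\},\qquad i\le n .
\]
The extra leaf added for parity has no effect on what follows. We argue
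conditionally on $(T_i)$, and constants may depend on this sequence. Put
$N_n(x):=\#\{i:d_i\ge x\}$. Almost surely $T_i/i\to1$. Hence there is a
constant $C$, and for each $\eps>0$ an integer $K$, such that for all large $n$
and all $x\ge1$,
\begin{equation}\label{eq:tails}
N_n(x)\le Cn\,\PP(D\ge x),\qquad N_n(x)\le(1+\eps)n\,\PP(D\ge x)+K .
\end{equation}
Also $N_n(x)/n\to\PP(D\ge x)$, so \eqref{eq:H} holds by dominated convergence.
The first bound in \eqref{eq:tails} gives $k\le Cn\PP(D\ge d_k)$ and
$V_k\le C'\EE[(D\wedge x)^2]$ at $x=d_k\geq1$. Therefore
\begin{equation}\label{eq:us}
kw_k^2V_k^s\le C_s\,u_s(d_k).
\end{equation}

\begin{proof}[Proof of (a)]
For $k\le\delta n$ we also have $kw_k^2V_k^s=O(\delta d_k^{2+s})$. Together
with \eqref{eq:us}, this shows that the stated condition implies \eqref{eq:E}.
So it is sufficient, by Theorem~\ref{th:iff}.

Conversely, let $s$ be the least relevant integer with $u_s\not\to0$. In
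particular $\rr(\pi)<\infty$. The vertices of degree at least $x$ span on
average at least $(1+o(1))nx^2\PP(D\ge x)^2/(2m)$ edges of $M_n$. So (F1) gives
$u_0(x)\le2m\rr(\pi)$ for all $x$. By \eqref{eq:us}, $\sigma$ is bounded.

Fix $K\geq2$ and $t>\rr(\pi)$ such that the complete graph on $K$ vertices,
with each edge subdivided $s$ times, has density greater than $t$. Let
$x\to\infty$ along a sequence on which $u_s(x)$ stays away from zero, and take
$n=\lceil1/\PP(D\ge x)\rceil$. Work on the event $\{T_K<1/2\}$, which has
positive probability. There, for large $n$, we have $d_K\ge x$, and
$N_n(y)\ge\eta n\PP(D\ge y)$ for all $y\le x$ and some $\eta>0$.

Shatter half-edges so as to cap every degree at $x$. The new sequence has
$d_1=\dots=d_K=x$, and $w_1^2$ is of order $u_0(x)$. If $s\ge1$, then
$u_0\to0$, and hence $\EE[(D\wedge x)^2]\to\infty$. In that case, for each
fixed $K'$, the new sequence satisfies
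\[
\nu_{K'}=\frac1\ell\sum_{y=2}^x2(y-1)N_n(y)-o(1)\ge\eta'\,\EE[(D\wedge x)^2],
\]
where $\eta'>0$ does not depend on $K'$. So in all cases the subsequential
limits $\Lambda_{ij}^s$, for $i,j\le K$, are bounded away from zero.

By Theorem~\ref{th:all}(b), the conditional probability of $\{\rr(G_n)>t\}$ has
a positive lower limit along our sequence, on the event $\{T_K<1/2\}$. By
Fatou's lemma, so does the unconditional probability. Thus $\rr(G_n)$ does not
converge to $\rr(\pi)$.
\end{proof}

\begin{proof}[Proof of (b)]
By \eqref{eq:us}, $\sigma$ is bounded. We have $w_i\to\sqrt{c/(mT_i)}$ for each
$i$, so $d_1=O(d_2)$. Also $\nu_K\to\infty$ for each $K$, because
$\EE[D^2]=\infty$. Hence
\[
\Lambda^0_{ij}=\frac{c}{m\sqrt{T_iT_j}},\qquad
\Lambda_{ij}^s=\infty\quad(s\ge1).
\]
A path with $s\ge1$ new vertices adds at most $2s$ edges. It follows that
$\rr(\bar H)=2\vee\rr(H_0)$.

Consider any subsequence along which the limits \eqref{eq:limits} exist. For
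fixed $K$, the sequences $\dd_n^{-K}$ satisfy \eqref{eq:H}, so
$\rr_*\ge\rr(\pi)$ by (F3). The second bound in \eqref{eq:tails} and
Lemma~\ref{lem:comp} give $\rr_*\le(1+2\eps)\rr(\pi)$ for every $\eps>0$. Thus
$\rr_*=\rr(\pi)$. Moreover, $kw_k^2V_k\to\infty$ when $k\to\infty$ slowly
enough. Proposition~\ref{pr:paths}, applied to $\dd_n^{-K}$, then gives
$\rr_*\ge2$.

Theorem~\ref{th:all}(b) now gives conditional convergence in law to the finite
limit $\rr(\pi)\vee\rr(H_0)$, and we integrate over $(T_i)$. The support is
unbounded because $H_0$ contains a clique of any given size with positive
probability.
\end{proof}

\begin{proof}[Proof of (c)]
Put $A_n:=cm^{-\gamma/2}n^{1-\gamma/2}$. By \eqref{eq:tails},
$w_i\le C(A_n/i)^{1/\gamma}$ for all $i$. Moreover
$w_i\sim(A_n/i)^{1/\gamma}$, uniformly for $i/A_n$ in compact subsets of
$(0,\infty)$. For $k=uA_n$, Riemann sums therefore give
\[
\frac1{A_n}\cdot\frac1k\sum_{i<j\le k}\bigl(1-\ee^{-w_iw_j}\bigr)
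=\frac1{2u}\int_0^u\!\!\int_0^u\Bigl(1-\ee^{-(xy)^{-1/\gamma}}\Bigr)dx\,dy+o(1),
\]
uniformly for $u$ in such subsets. For every $u$, the left side is at most
\[
\frac1{A_n}\min\Bigl(\frac k2,\frac{W_k^2}{2k}\Bigr)
=O\bigl(\min(u,u^{1-2/\gamma})\bigr),
\]
which vanishes as $u\to0$ and as $u\to\infty$. Hence $\bs/A_n$ converges to the
maximum in the statement. Since $\ln\ell=o(\bs)$, Theorem~\ref{th:all}(a)
completes the proof.
\end{proof}

\end{document}
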